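# Vanishing L-values give irreducible lifts without new ramification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $U$ be a curve over a finite field, $G$ an adjoint semisimple group of any type, and $\sigma$ a completely reducible $G$-local system modulo $\ell$ on $U$ whose centralizer is a torus. For $\ell>2\dim G$, and under a mild hypothesis if $U$ is projective, we prove that $\sigma$ has an irreducible $\ell$-adic lift on $U$ itself exactly when certain L-functions vanish modulo $\ell$ at $s=1$. We also construct Zariski dense lifts of the trivial local system, again without new ramification. The method is to perturb the relations of the fundamental group, solve the perturbed equations, and return to the original ones by the principal ideal theorem.

## Introduction

Ribet's lemma [Ri], generalized by Bellaïche [Be], shows that an irreducible $\ell$-adic representation with reducible reduction produces non-split extensions. For Galois groups, these extensions are measured by L-values. The converse problem is to produce an irreducible lift, with prescribed ramification, from the vanishing of L-values modulo $\ell$. It is the Galois side of the conjectures on Eisenstein congruences of Harder [Ha] and of Bergström and Dummigan [BD].

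For a general group over a function field, two kinds of results are available. Fakhruddin, Khare and Patrikis [FKP], following Hamblen and Ramakrishna [HR], construct irreducible lifts of reducible representations, but they must allow ramification at auxiliary places. De Jong [dJ] and Böckle, Harris, Khare and Thorne [BHKT] add no ramification, but they start from an irreducible representation.

Here we treat reducible representations and add no ramification. Theorem 1.1.3 gives a necessary and sufficient condition, in every type, when the centralizer is a torus. For $\mathrm{PGL}_n$ this is essentially the multiplicity-free case. Theorem 1.1.5 treats the opposite extreme, the trivial representation, and gives lifts with Zariski dense image. For example, take a projective curve over $\mathbb F_q$ and a prime $\ell\nmid q(q-1)$ larger than an absolute constant. If the $\ell$-part of the class group is not cyclic, then the Galois group of the maximal unramified pro-$\ell$ extension has a Zariski dense representation in $E_8$.

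**Fact 1** (cf. 1.2.1). *The quotient of the fundamental group that controls the lifts has a presentation with $n$ generators and $n-1$ relations.*

The space of lifts up to conjugacy therefore has expected Krull dimension one. Two things prevent us from concluding directly.

- The reducible lifts typically have this dimension or more already, so the count says nothing about irreducible ones.
- If we deform the equations so as to create an irreducible solution, it may fall into a proper subgroup when the deformation is removed.

We deal with the first point by adding small multiples of conjugation-equivariant functions to the relations. The vanishing of the L-values allows us to write down an irreducible solution of these new equations over a power series ring in characteristic $\ell$. The second point is controlled by a form of Ribet's lemma which survives the perturbation.

**Fact 2** (cf. 2.2.1). *If a representation lies in a subgroup $K$ compatible with the perturbation, and $H^1(\mathfrak g/\mathfrak k)=0$, then the nearby solutions of the perturbed equations are conjugate into $K$.*

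In characteristic zero, the theory of weights supplies such a $K$ for every limit that we have to exclude. In characteristic $\ell$, it is supplied by de Jong's conjecture, proved by Gaitsgory [Ga], on which both theorems depend.

Section 1 contains the statements and the set-up. The perturbed equations are solved in Section 2, and the theorems are proved in Section 3. The quoted results are collected in two appendices. We do not treat representations lying between our two extremes, and we make no claim about automorphy.

Several ideas are borrowed. The use of the principal ideal theorem is modelled on Eisenbud and Evans [EE]. The count of relations follows Lubotzky [Lu], and the generic matrices of §1.3 are used as in [BIP]. The pair formed by a principal nilpotent element and a lowest root vector is the one of Frenkel and Gross [FG]. Unramified $\ell$-adic Lie extensions of particular function fields were constructed in [FKV]. For the separate question of whether a given representation has any lift at all, see the recent preprints [Sc] and [Pr].

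## 1. Arithmetic background

Throughout, $U$ is a smooth geometrically connected curve over $\mathbb F_q$. We write $\bar U=U\otimes\overline{\mathbb F}_q$, $\Gamma=\pi_1(U)$ and $\Delta=\pi_1(\bar U)$. The group $G\ne1$ is split, semisimple and adjoint over $\mathbb Z$. Gothic letters denote Lie algebras. The prime $\ell$ satisfies $\ell\nmid q$ and $\ell>2\dim G$. In particular the Killing form is perfect over $\mathbb Z_\ell$. All representations and cocycles are continuous.

### 1.1. Lifts of local systems modulo $\ell$

A representation with values in $G$ over an algebraically closed field is *irreducible* if its image lies in no proper parabolic subgroup. It is *completely reducible* if, whenever its image lies in a parabolic subgroup, it lies in a Levi factor of that subgroup.

**1.1.1. Definition.** Let $\sigma:\Gamma\to G(\overline{\mathbb F}_\ell)$ be completely reducible. A *lift* of $\sigma$ is a representation $\Gamma\to G(\overline{\mathbb Z}_\ell)$ with reduction $\sigma$. Its irreducibility and Zariski density are understood over $\overline{\mathbb Q}_\ell$. We call $\sigma$ *regular* if its scheme-theoretic centralizer is a torus.

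**1.1.2. Hypothesis.** Either $U$ is affine, or the mod $\ell$ cyclotomic character is non-trivial on $\ker\sigma$.

For a representation $W$ of $\Gamma$ over $\overline{\mathbb F}_\ell$, put
$$L(W,T)=\prod_{v\in|U|}\det(1-T^{\deg v}\mathrm{Frob}_v\mid W)^{-1}\in\overline{\mathbb F}_\ell(T),$$
with geometric Frobenius elements. The point $s=1$ corresponds to $T=q^{-1}$.

**1.1.3. Theorem.** *Let $\sigma$ be regular, with centralizer $S$, and assume 1.1.2. Let $M=Z_G(S)$. The following are equivalent.*

1. *$\sigma$ has an irreducible lift.*
2. *$H^1(\Gamma,\mathfrak g/\mathfrak p)\neq0$ for every maximal proper parabolic subgroup $P\supset M$.*
3. *$L(\mathfrak n_P,T)$ vanishes at $T=q^{-1}$ for every such $P$, where $\mathfrak n_P$ is the nilradical of $\mathfrak p$.*

**1.1.4. Notation.** Let $\lambda(U)$ be the multiplicity of $1$ as a root of the characteristic polynomial of Frobenius on $H^1(\bar U,\mathbb F_\ell)$. For $G$ simple, put

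- $d(G)=2$ in types $A_1$, $B_m$ ($m\ne3$), $C_m$, $G_2$, $F_4$, $E_7$, $E_8$;
- $d(G)=4$ in type $D_4$;
- $d(G)=3$ in the other types.

**1.1.5. Theorem.** *Let $G$ be simple. There is a constant $\ell_0$, depending only on $G$, with the following property. Suppose that $\ell\ge\ell_0$, that $U$ is affine or $q\not\equiv1\pmod\ell$, and that $\lambda(U)\ge d(G)$. Then the trivial representation has a lift with Zariski dense image.*

*Remark.* By 1.2.2 there is no such lift when $\lambda(U)\le1$. So the condition is also necessary when $d(G)=2$. We leave the cases $2\le\lambda(U)<d(G)$ open. For $U$ projective, class field theory shows that $\lambda(U)$ is at least the $\ell$-rank of $\mathrm{Pic}^0(U)$.

### 1.2. Presentations of the fundamental group

Fix a completely reducible $\sigma$ satisfying 1.1.2. Let $\Gamma_\sigma$ be the quotient of $\Gamma$ obtained by replacing $\ker\sigma$ with its maximal pro-$\ell$ quotient. It is topologically finitely generated, and every lift factors through it.

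Choose generators $\gamma_1,\dots,\gamma_n$ of $\Gamma_\sigma$, with $n\ge2$. Let $F_\sigma$ be the quotient of the free profinite group on these letters obtained by the same procedure. The kernel $N$ of $F_\sigma\to\Gamma_\sigma$ is a pro-$\ell$ group.

**1.2.1. Lemma.** *As a closed normal subgroup of $F_\sigma$, the group $N$ is generated by $n-1$ elements $r_1,\dots,r_{n-1}$.*

*Proof.* Let $W$ be a simple $\mathbb F_\ell[\sigma(\Gamma)]$-module, and put $h^i=\dim H^i(U,W)$. By B.1.1 and 1.1.2, we have $h^3=0$ and $h^0-h^1+h^2=0$.

The kernel of $\Gamma\to\Gamma_\sigma$ has no quotient of order $\ell$. Hence $\dim H^1(\Gamma_\sigma,W)=h^1$ and $\dim H^2(\Gamma_\sigma,W)\le h^2$. In the same way, $\dim H^1(F_\sigma,W)=(n-1)\dim W+h^0$. The exact sequence
$$0\to H^1(\Gamma_\sigma,W)\to H^1(F_\sigma,W)\to\mathrm{Hom}(N,W)^{F_\sigma}\to H^2(\Gamma_\sigma,W)$$
now gives $\dim\mathrm{Hom}(N,W)^{F_\sigma}\le(n-1)\dim W$.

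Every simple $\mathbb F_\ell[F_\sigma]$-module factors through $\sigma(\Gamma)$. So the largest semisimple quotient of $N^{\rm ab}/\ell$ is a quotient of $\mathbb F_\ell[\sigma(\Gamma)]^{n-1}$. Nakayama's lemma and the Frattini argument finish the proof. ∎

**1.2.2. Lemma.** *If $\sigma$ is trivial, then $\Gamma_\sigma=F\rtimes\mathbb Z_\ell$, where $F$ is a free pro-$\ell$ group of rank $\lambda=\lambda(U)$. We may then take $n=\lambda+1$ and*
$$r_i=\varphi(\gamma_i)\,\gamma_n\gamma_i^{-1}\gamma_n^{-1}\qquad(1\le i\le\lambda),$$
*where $\varphi$ is an automorphism of $F$ acting unipotently on $F^{\rm ab}/\ell$.*

*Proof.* Let $U_\infty$ be the constant $\mathbb Z_\ell$-extension of $U$, and let $F$ be the maximal pro-$\ell$ quotient of $\pi_1(U_\infty)$. The group $H^i(U_\infty,\mathbb F_\ell)$ is the generalized eigenspace of Frobenius on $H^i(\bar U,\mathbb F_\ell)$ for the eigenvalue $1$. It has dimension $\lambda$ for $i=1$, and it vanishes for $i=2$ by 1.1.2. Thus $F$ is free of rank $\lambda$. Take for $\varphi$ the conjugation by a lift $\gamma_n$ of $1\in\mathbb Z_\ell$. ∎

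From now on we fix a presentation with $n\ge2$ generators and $n-1$ relations.

### 1.3. The space of $n$-tuples near $\sigma$

Let $k$ be a finite field over which $\sigma$ is defined; we enlarge it when necessary. Put $\mathcal O=W(k)$ and $X=G^n_{\mathcal O}$, with $G$ acting by conjugation, and let $I=\mathcal O[X]^G$. We view $\sigma$ as a point of $X(k)$.

Let $a=(a_{ij})$ be a finite family of $|a|$ indeterminates. Let $R$ be the completion of $I[a]$ at the closed point given by $\sigma$ and $a=0$. Put
$$A=\mathcal O[X]\otimes_IR,\qquad\mathcal X=\operatorname{Spec}A .$$
By A.1.1 we have $A^G=R$. Since $I$ is an excellent normal domain, $R$ is a domain, and
$$\dim R=1+(n-1)\dim G+|a|.\tag{1.3.1}$$

**1.3.2. Lemma.** *There is a homomorphism $u:F_\sigma\to G(A)$ sending $\gamma_i$ to the $i$-th coordinate $x_i$, with the following properties.*

- *Each $u(w):\mathcal X\to G$ is $G$-equivariant.*
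- *For each $f\in\mathcal O[G]$, the map $w\mapsto f(u(w))$ is a continuous map into a finitely generated $R$-submodule of $A$.*

*Proof.* Embed $G$ in $\mathrm{GL}(\mathfrak g)$. The ring $\mathbb A=(\mathrm{End}\,\mathfrak g\otimes A)^G$ is finite over $R$ by A.1.1, so it is profinite. It contains the $x_i^{\pm1}$. We obtain a continuous homomorphism $u$ from the free profinite group to $\mathbb A^\times$.

The second property is clear for functions on $\mathrm{GL}(\mathfrak g)$. Applied to the equations of $G$, it shows that $u$ takes values in $G(A)$.

If $\sigma(w)=1$, the characteristic polynomial of $u(w)$ has coefficients in $R$ and reduces to a power of $T-1$. By the Cayley–Hamilton theorem, $u(w)$ is topologically unipotent. Hence $u$ factors through $F_\sigma$. ∎

## 2. On the perturbed relations

### 2.1. Approximate solutions

A *covariant* is a $G$-equivariant morphism $X\to\mathfrak g$ over $\mathcal O$. A *logarithm* is an equivariant morphism $\lg:G\to\mathfrak g$ over $\mathcal O$ such that $\lg(1)=0$ and $d\lg_1=\mathrm{id}$. If $\pi:\mathrm{End}\,\mathfrak g\to\mathfrak g$ is the orthogonal projection for the trace form, then $g\mapsto\pi(\mathrm{Ad}\,g-1)$ is an example. Fix a logarithm.

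A point $x\in X(k[[t]])$ reducing to $\sigma$ defines a representation of $F_\sigma$, so the elements $r_i(x)$ make sense.

**2.1.1. Definition.** Let $c_1,\dots,c_m$ be covariants. An *approximate solution* relative to them is a point $x\in X(k[[t]])$ which reduces to $\sigma$, is irreducible over $\overline{k((t))}$, and satisfies
$$\lg(r_i(x))+\sum_ja_{ij}\,c_j(x)=0\qquad(1\le i\le n-1)\tag{2.1.2}$$
for some $a_{ij}\in t\,k[[t]]$.

The following result is proved in §3.1.

**2.1.3. Proposition.** *Suppose that an approximate solution $x$ exists. Then $\sigma$ has a completely reducible lift $\rho$ with the following properties.*

- (a) *$H^1(\Gamma,\mathfrak g/\mathfrak p)\ne0$ for every proper parabolic subgroup $P$ of $G_{\overline{\mathbb Q}_\ell}$ containing $\rho(\Gamma)$.*
- (b) *Suppose that the $\lg(x_i)$ generate the Lie algebra $\mathfrak g\otimes k((t))$. Then $H^1(\Gamma,\mathfrak g/\mathfrak k)\neq0$ for every proper closed subgroup $K\supset\rho(\Gamma)$ such that $\lg(K)\subset\mathfrak k$ and $c_j(K^n)\subset\mathfrak k$ for all $j$.*
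- (c) *$\rho$ is not trivial.*

Now regard the $a_{ij}$ as the indeterminates of §1.3, and read $r_i(x)$ as $u(r_i)$. Then (2.1.2) defines a closed $G$-stable subscheme $\mathcal Z\subset\mathcal X$.

**2.1.4. Lemma.** *At every point of $\mathcal Z$ where $a=0$, we have $u(r_i)=1$ for all $i$.*

*Proof.* The morphism $\lg$ is étale along the unit section. So $\lg^{-1}(0)$ is the disjoint union of that section and a closed $G$-stable subset $D$. By A.1.1, the image of $D$ in $G/\!\!/G$ is closed and misses the image of the unit section.

The composite of $u(r_i)$ with $G\to G/\!\!/G$ factors through the local scheme $\operatorname{Spec}R$, and sends its closed point to the image of $1$. Therefore it misses the image of $D$. ∎

### 2.2. Rigidity of subgroups

Let $E$ be a local field of residue characteristic $\ell$. Let $\xi\in\mathcal Z(E)$ lie over a local homomorphism $R\to\mathcal O_E$ which kills the $a_{ij}$. By 1.3.2 and 2.1.4, $\xi$ defines a representation $\rho:\Gamma_\sigma\to G(E)$.

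Let $V$ be a complete discrete valuation ring with uniformizer $\varpi$ and residue field $\kappa\supset E$. Let $\tilde x\in\mathcal Z(V)$ be a point reducing to $\xi$.

**2.2.1. Lemma.** *Let $K\subset G_V$ be a smooth closed subgroup with $\lg(K)\subset\mathfrak k$ and $c_j(K^n)\subset\mathfrak k$ for all $j$. Suppose that $K_\kappa$ is defined over $E$, that it contains $\rho(\Gamma)$, and that $H^1(\Gamma,\mathfrak g_E/\mathfrak k_E)=0$. Then the tuple $\tilde x$ is $G(V)$-conjugate to an element of $K(V)^n$.*

*Proof.* Write $\tilde u:F_\sigma\to G(V)$ for the specialization of $u$. Suppose that the $\tilde x_i$ lie in $K$ modulo $\varpi^e$, for some $e\ge1$.

Submodules of finitely generated $R$-modules are closed. So 1.3.2, applied to the equations of $K$, shows that every $\tilde u(w)$ lies in $K$ modulo $\varpi^e$. We may write
$$\tilde u(w)\equiv(1+\varpi^ez(w))\,k(w)\pmod{\varpi^{e+1}},\qquad k(w)\in K(V).$$
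The class of $z(w)$ in $(\mathfrak g/\mathfrak k)\otimes\kappa$ is well defined, and $z$ is a cocycle on $F_\sigma$. Again by 1.3.2, it is continuous with values in a finite-dimensional $E$-subspace.

The $a_{ij}$ lie in $\varpi V$, and $c_j(\tilde x)\in\mathfrak k+\varpi^e\mathfrak g$. So (2.1.2) gives $\lg(\tilde u(r_i))\in\mathfrak k+\varpi^{e+1}\mathfrak g$. Moreover $\tilde u(r_i)\equiv1\pmod\varpi$, and $\lg$ identifies the formal completions of $G$ and $K$ at $1$ with those of $\mathfrak g$ and $\mathfrak k$ at $0$. Hence $z(r_i)=0$.

Thus $z$ is a cocycle on $\Gamma_\sigma$, and by hypothesis it is a coboundary. Conjugating by an element congruent to $1$ modulo $\varpi^e$, we can replace $e$ by $e+1$. These conjugations converge. ∎

*Remark.* The conditions on $\lg$ and the $c_j$ always hold for a parabolic subgroup $P$. Indeed $P$, $P^n$ and $\mathfrak p$ are the attracting loci of a cocharacter acting on $G$, $X$ and $\mathfrak g$, and equivariant morphisms respect attracting loci.

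### 2.3. Approximate solutions for a regular representation

Let $\sigma$ be regular with centralizer $S$, split over $k$. Decompose $\mathfrak g_k=\bigoplus_\chi\mathfrak g_\chi$ under $S$, and put
$$\Omega=\{\chi\ne0: H^1(\Gamma,\mathfrak g_\chi)\neq0\}.$$

**2.3.1. Proposition.** *Suppose that for every non-zero $\nu\in X_*(S)$ there is a $\chi\in\Omega$ with $\langle\chi,\nu\rangle<0$. Then there is an approximate solution, relative to a suitable family of covariants.*

*Proof.* We work over $k$. Let $\Sigma$ be an étale slice at $\sigma$, as in A.1.3. Its tangent space at $\sigma$ is
$$\mathcal T=H^1(F_\sigma,\mathfrak g)\simeq\mathfrak g^n/(\mathfrak g/\mathfrak s).$$
The functions $\lg(r_i)$ define a map $f$ from the formal completion of $\Sigma$ at $\sigma$ to $\mathfrak g^{n-1}$. Its differential $df:\mathcal T\to\mathfrak g^{n-1}$ evaluates cocycles on the $r_i$. So $df$ is $S$-equivariant, with kernel $H^1(\Gamma,\mathfrak g)$.

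Choose an $S$-stable complement $C$ to the image of $df$. For $\chi\neq0$, the spaces $\mathcal T_\chi$ and $\mathfrak g_\chi^{n-1}$ have the same dimension. Therefore all weights of $C$ belong to $\Omega\cup\{0\}$.

The formal scheme $f^{-1}(C)$ is smooth, with tangent space $H^1(\Gamma,\mathfrak g)$. Choose a $k[[t]]$-point $x$ of it whose tangent vector has a non-zero component of weight $\chi$ for every $\chi\in\Omega$. Then
$$f(x)\in t^2\,C\otimes k[[t]].$$

For each $\chi\in\Omega$, choose a function $s_\chi$ on $\Sigma$ which transforms under $S$ by $\chi$ and has non-zero derivative along this tangent vector. It vanishes at the fixed point $\sigma$, so $s_\chi(x)$ is $t$ times a unit.

The following maps $\Sigma\to\mathfrak g$ are $S$-equivariant: the constants with values in $\mathfrak g_0$, and the maps $s_\chi\cdot v$ with $\chi\in\Omega$ and $v\in\mathfrak g_\chi$. By A.1.3 and A.1.4, they are $k[\Sigma]^S$-linear combinations of the restrictions of finitely many covariants $c_j$. So the $k[[t]]$-span of the $c_j(x)$ contains $\mathfrak g_0$ and the $t\,\mathfrak g_\chi$ for $\chi\in\Omega$. Each component of $f(x)$ lies in $t$ times this span, which is (2.1.2).

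Finally $s_\chi(x)\ne0$ for all $\chi\in\Omega$. By hypothesis, no non-trivial cocharacter of $S$ has a limit on $x$ over $\overline{k((t))}$. So $x$ is stable for $S$. By A.1.3 it is stable for $G$, and by A.1.2 it is irreducible. ∎

### 2.4. Approximate solutions for the trivial representation

In this subsection $G$ is simple. We first choose a logarithm to which 2.1.3(b) will apply.

Consider, over an algebraically closed field of characteristic zero, the groups $N_G(J)$ for $J$ a connected semisimple subgroup, and $Z_G(s)$ for $s$ a semisimple element. They are reductive and form finitely many conjugacy classes (A.2.1). Let $\mathcal K$ be the set of their identity components.

**2.4.1. Lemma.** *For $\ell$ large in terms of $G$, there is a logarithm such that $\lg(K)\subset\mathfrak k$ for all $K\in\mathcal K$.*

*Proof.* Semisimple elements are dense in each $K$. So it suffices to have $\lg(T')\subset\mathfrak t'$ for a certain finite set of subtori $T'$ of a split maximal torus.

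Let $\mathfrak m\subset\mathbb Q[G]^G$ be the ideal of $1$. Let $\mathcal C'$ be the kernel of the restriction map
$$\mathcal C=(\mathbb Q[G]\otimes\mathfrak g)^G\longrightarrow\bigoplus_{T'}\mathbb Q[T']\otimes\mathfrak g/\mathfrak t' .$$
This is a map of finite $\mathbb Q[G]^G$-modules. The $\mathfrak m$-adic completion of $\mathbb Q[T']$ is its completion at $1$, because $1$ is the only unipotent element of $T'$.

By the Cayley–Hamilton theorem, the series
$$\sum_{e\ge1}\frac{(-1)^{e-1}}e\,\pi\big((\mathrm{Ad}\,g-1)^e\big)$$
converges in the completion of $\mathcal C$. On each formal torus it restricts to the usual logarithm. Since completion is exact, the series lies in the completion of $\mathcal C'$.

Choose $\lg\in\mathcal C'$ congruent to it modulo $\mathfrak m^2$. Then $\lg(1)=0$ and $d\lg_1=\mathrm{id}$. Only finitely many primes occur in the denominators of $\lg$. ∎

Fix a pinning of $G$ with maximal torus $T_0$ and root vectors $e_\alpha$. Let $\theta$ be the highest root.

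**2.4.2. Lemma.** *Put $d=d(G)$ and $\Psi_1=\{-\theta\}$. There is a partition $\Psi_2,\dots,\Psi_d$ of the simple roots such that the elements $e_j=\sum_{\alpha\in\Psi_j}e_\alpha$, for $1\le j\le d$, generate $\mathfrak g_{\mathbb Q}$.*

*Proof.* For $d=2$ there is no choice to make. For $d=3$, put in a class by itself a simple root moved by the diagram automorphism, or $\alpha_1$ in type $B_3$. In type $D_4$, do this for each of two extremal roots. The remaining simple roots form the last class.

Let $\mathfrak h$ be the subalgebra generated by the $e_j$ over $\overline{\mathbb Q}$. It is graded by height. If it lay in a proper parabolic subalgebra, then by Borel's fixed point theorem it would lie in one stable under the principal cocharacter. That subalgebra would contain $\mathfrak t_0$, hence all simple root vectors and $e_{-\theta}$, which is impossible. So $\mathfrak h$ is semisimple.

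The algebra $\mathfrak h$ contains the principal nilpotent element $e_2+\dots+e_d$. By the graded Jacobson–Morozov theorem it contains the principal $\mathfrak{sl}_2$ of the pinning. We apply A.2.2. If the rank is at least two, $\mathfrak h\neq\mathfrak{sl}_2$ because $e_{-\theta}\in\mathfrak h$. The singleton classes exclude the other proper subalgebras of A.2.2. ∎

Now let $\ell$ be large enough for 2.4.1 to hold and for the $e_j$ to generate $\mathfrak g_{\mathbb F_\ell}$. Let $\sigma$ be trivial, and use the presentation of 1.2.2.

**2.4.3. Proposition.** *If $\lambda\ge d$, there is an approximate solution $x$, relative to the covariants $c_j=\lg(x_j)$ for $1\le j\le\lambda$, such that the $\lg(x_j)$ generate $\mathfrak g\otimes k((t))$.*

*Proof.* Choose multiplicatively independent $\mu_2,\dots,\mu_d\in1+tk[[t]]$. Define $g_0\in T_0(k[[t]])$ by $\alpha(g_0)=\mu_j$ for $\alpha\in\Psi_j$ and $j\ge2$. Put $\mu_1=\theta(g_0)^{-1}$. For $j\le d$, the eigenspace of $\mathrm{Ad}\,g_0$ for $\mu_j$ is then $\bigoplus_{\alpha\in\Psi_j}\mathfrak g_\alpha$. Choose distinct $\mu_{d+1},\dots,\mu_\lambda\in1+tk[[t]]$ which are not eigenvalues of $\mathrm{Ad}\,g_0$.

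We look for $x$ with $x_n=g\in T_0$, and we use $Y_i=\lg(x_i)$, for $i\le\lambda$, as formal coordinates. The equations (2.1.2) become
$$\sum_j(\varphi_{ij}+a_{ij})Y_j-\mathrm{Ad}(g)Y_i+Q_i(Y,g)=0 .$$
Here $(\varphi_{ij})$ is a unipotent matrix over $\mathbb F_\ell$. The $Q_i$ are power series over $k$ in $Y$ and $g-1$, of order at least two in $Y$.

Triangularize $(\varphi_{ij})$ and modify its diagonal. This gives a matrix $a\equiv0\pmod t$ and a matrix $D\in\mathrm{GL}_\lambda(k((t)))$ with
$$\varphi+a=D\,\mathrm{diag}(\mu_1,\dots,\mu_\lambda)\,D^{-1}.$$
We keep $D$ and $\mu_2,\dots,\mu_\lambda$ fixed and let $\mu_1$ vary near its initial value. The congruence $a\equiv0\pmod t$ is preserved.

Substitute $Y=\varepsilon DZ$ and divide by $\varepsilon$. The system becomes
$$(\mu_j-\mathrm{Ad}\,g)Z_j+\varepsilon\,Q'_j(\varepsilon,Z,g)=0\qquad(1\le j\le\lambda),$$
with $Q'_j$ analytic over $k((t))$. At $\varepsilon=0$ it has the solution $g=g_0$, with $Z_j=e_j$ for $j\le d$ and $Z_j=0$ for $j>d$.

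Freeze the coefficient of $e_\alpha$ in $Z_j$ at $1$, for each $j\le d$ and $\alpha\in\Psi_j$. Take as unknowns the other coordinates of $Z$ in a weight basis, together with $g$ and $\mu_1$. At our solution the Jacobian is block diagonal.

- The block of the unfrozen coordinates is diagonal and invertible, by the description of the eigenspaces of $\mathrm{Ad}\,g_0$.
- The other block is the Jacobian of the functions $\mu_j-\alpha(g)$, for $\alpha\in\Psi_j$, with respect to $(g,\mu_1)$. It is invertible, because the simple roots are coordinates on $T_0$ and $\Psi_1=\{-\theta\}$.

The implicit function theorem gives a nearby solution for every small $\varepsilon\ne0$. For $\varepsilon$ small enough, the $Y_i$ lie in $t\,\mathfrak g\otimes k[[t]]$ and the $Z_j$ still generate $\mathfrak g\otimes k((t))$. Hence the $Y_i$ generate it too. By the remark after 2.2.1, the tuple $x$ lies in no proper parabolic subgroup. ∎

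## 3. Lifts to characteristic zero

### 3.1. Proof of Proposition 2.1.3

*Dimension.* The approximate solution is a $k[[t]]$-point of $\mathcal Z$. Let $\mathcal Y$ be an irreducible component of $\mathcal Z$ containing it. It is $G$-stable, so its image $Y\subset\operatorname{Spec}R$ is closed.

The generic point of $\mathcal Y$ is an irreducible tuple, because this is an open condition. Under the hypothesis of (b), the $\lg(x_i)$ generate $\mathfrak g$ at that point, for the same reason.

The scheme $\mathcal Z$ is defined by $(n-1)\dim G$ equations, so $\mathcal Y$ has codimension at most $(n-1)\dim G$ in $\mathcal X$. By A.1.2, generizations lift along $\mathcal X\to\operatorname{Spec}R$ on the irreducible locus. Therefore $Y$ also has codimension at most $(n-1)\dim G$, and (1.3.1) gives
$$\dim Y\ge1+|a| .$$
The $a_{ij}$ lie in the maximal ideal of $R$. By the principal ideal theorem, $Y\cap\{a=0\}$ contains a prime $y$ with $\dim R/y=1$. The fraction field of $R/y$ is a local field.

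*The limit representation.* The fibre $\mathcal Y_y$ is non-empty, closed and $G$-stable. So it has a point $\xi$ with closed orbit, defined over a finite extension $E$ of this local field. As in §2.2, $\xi$ gives a representation $\rho:\Gamma\to G(E)$, which is completely reducible by A.1.2. We enlarge $E$ when necessary.

Choose a complete discrete valuation ring $V$ with algebraically closed residue field $\kappa\supset E$, and a point $\tilde x\in\mathcal Y(V)$ which reduces to $\xi$ and passes through the generic point of $\mathcal Y$.

*Property (a), in either characteristic.* Parabolic subgroups lift from $\kappa$ to $V$. If (a) failed for $\rho$, Lemma 2.2.1 would put the generic point of $\mathcal Y$ in a proper parabolic subgroup, which is impossible.

*The field $E$ has characteristic zero.* Suppose it has characteristic $\ell$. By B.2.2, $\rho(\Delta)$ is finite. Let $\Phi\in\Gamma$ have degree one. A suitable power $z=\rho(\Phi)^e$ is central in $\rho(\Gamma)$ and generates a Zariski dense subgroup of a torus $Z$.

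If $Z=1$, then $\rho(\Gamma)$ is finite. By A.1.2, $\rho$ is conjugate to a representation over $\overline{\mathbb F}_\ell$. The image of $I$ in $R/y$ is then finite. It is also dense, which contradicts $\dim R/y=1$.

If $Z\ne1$, a non-trivial cocharacter of $Z$ defines a proper parabolic subgroup $P\supset\rho(\Gamma)$. On each irreducible constituent $W$ of $\mathfrak g/\mathfrak p$, the element $z$ acts through a non-trivial character of $Z$. This scalar is not a root of unity, so it is transcendental over $\mathbb F_\ell$. Let $b$ be an $e$-th root of it. Then $W=W_0\otimes b^{\deg}$, where $W_0$ has finite image and hence is defined over $\overline{\mathbb F}_\ell$.

The eigenvalues of Frobenius on $H^i(\bar U,W)$ are therefore transcendental. By B.1.1, $H^1(\Gamma,W)=0$. So $H^1(\Gamma,\mathfrak g/\mathfrak p)=0$, which contradicts (a).

Thus $E$ is finite over $\mathbb Q_\ell$. The map $R\to\mathcal O_E$ is local, so the invariants of $\rho$ reduce to those of $\sigma$. By A.1.5, $\rho$ is conjugate to a lift of $\sigma$.

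*Property (b).* We can now write $V=\kappa[[\varpi]]$ compatibly with the $\mathcal O$-algebra structures, and extend $K$ to $V$ by base change. If $H^1(\Gamma,\mathfrak g/\mathfrak k)=0$, then by 2.2.1 all the $\lg(\tilde x_i)$ lie in one conjugate of $\mathfrak k$. This is impossible, since they generate $\mathfrak g$.

*Property (c).* Suppose that $\rho$ is trivial. By B.2.1, $\mathrm{Hom}(\Gamma,E)$ has dimension one. Choose a generator $\gamma_i$ on which its non-zero elements do not vanish.

The flag variety is proper. So, after a finite extension of $V$, the element $\tilde x_i$ lies in a Borel subgroup $K$ of $G_V$. In the proof of 2.2.1 for this $K$, each cocycle $z$ is a homomorphism vanishing on $\gamma_i$, hence zero. So $\tilde x$ lies in $K(V)^n$, which contradicts its irreducibility. ∎

### 3.2. Weights

**3.2.1. Lemma.** *Let $\rho:\Gamma\to G(\overline{\mathbb Q}_\ell)$ be completely reducible, and let $H$ be the Zariski closure of its image. Let $Z$ be a torus which centralizes $H$ and contains $Z(H)^\circ$.*

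1. *There is a linear form $w$ on $X^*(Z)\otimes\mathbb R$ such that each weight space $\mathfrak g_\chi$ of $Z$ is pure of weight $w(\chi)$.*
2. *If $Z\neq1$ and $\mathfrak g^\Gamma\subset\mathfrak g^Z$, there is a proper parabolic subgroup $P\supset H$ with $H^1(\Gamma,\mathfrak g/\mathfrak p)=0$.*

*Proof.* The group $H$ is reductive, so restriction gives an isomorphism $X^*(H)\otimes\mathbb Q\simeq X^*(Z(H)^\circ)\otimes\mathbb Q$. Sending a character $\psi$ of $H$ to the weight of $\psi\circ\rho$ defines a linear form on this space, and hence a form $w$ on $X^*(Z)$.

An irreducible constituent $W$ of $\mathfrak g_\chi$ is pure by B.2.1. Its determinant restricts to $\chi^{\dim W}$ on $Z(H)^\circ$. So its weight is $w(\chi)$, which proves (1).

For (2), choose a non-zero $\nu\in X_*(Z)$ such that $\langle\chi,\nu\rangle>0$ for every weight $\chi$ of $\mathfrak g$ with $w(\chi)<0$. Let $P$ be the parabolic subgroup with Lie algebra $\bigoplus_{\langle\chi,\nu\rangle\ge0}\mathfrak g_\chi$. Then $\mathfrak g/\mathfrak p$ is a sum of pure representations of weights $\ge0$, and it has no invariants. We conclude by B.2.1. ∎

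### 3.3. Proof of the main theorems

*Proof of Theorem 1.1.3.* Let $P\supset M$ be a proper parabolic subgroup, and put $W=\mathfrak g/\mathfrak p$, which is dual to $\mathfrak n_P$. We have $H^0(U,W)=0$ by regularity and $H^3(U,W)=0$ by 1.1.2. So $1$ is not an eigenvalue of Frobenius on $H^0(\bar U,W)$ or $H^2(\bar U,W)$. By B.1.1 and B.1.2, conditions (2) and (3) for $P$ both say that $1$ is an eigenvalue on $H^1(\bar U,W)$. They are therefore equivalent.

Suppose that $H^1(\Gamma,\mathfrak g/\mathfrak p)=0$ for some such $P$. The successive approximation in the proof of 2.2.1, with no perturbation, conjugates every lift of $\sigma$ into a lift of $P$. So (1) implies (2).

Assume (2). A non-zero $\nu\in X_*(S)$ defines a proper parabolic subgroup containing $M$. Let $P$ be a maximal proper parabolic subgroup containing that one. Then $\mathfrak g/\mathfrak p$ is a sum of spaces $\mathfrak g_\chi$ with $\langle\chi,\nu\rangle<0$, and by (2) one of these $\chi$ lies in $\Omega$. So 2.3.1 applies, and 2.1.3 gives a completely reducible lift $\rho$ with property (a).

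The group $Z=Z_G(\rho)^\circ$ is reductive. If it were not a torus, its Lie algebra would contain a non-zero nilpotent element. After scaling, this element would reduce to a non-zero nilpotent element of $\mathfrak g^{\sigma(\Gamma)}=\mathfrak s$, which is absurd. So $Z$ is a torus, and $\mathfrak g^\Gamma=\mathfrak z\subset\mathfrak g^Z$.

By 3.2.1(2) and (a), we get $Z=1$. Hence $\rho$ lies in no proper Levi subgroup. Being completely reducible, it is irreducible. ∎

*Proof of Theorem 1.1.5.* Choose $\ell_0>2\dim G$ large enough for §2.4, and larger than the orders of the component groups of the $N_G(J)$ and $Z_G(s)$. By 2.4.3 and 2.1.3, the trivial representation has a completely reducible lift $\rho$ satisfying (a), (b) and (c). Its image is a pro-$\ell$ group. Let $H$ be the Zariski closure of this image.

By 3.2.1(2) and (a), $Z(H)^\circ=1$. So $\mathfrak g$ is pure of weight zero.

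Suppose that $K\in\mathcal K$ contains both $\rho(\Gamma)$ and $Z_G(H)^\circ$. Since $\mathfrak g$ is a semisimple $\Gamma$-module, $(\mathfrak g/\mathfrak k)^\Gamma=0$. So $H^1(\Gamma,\mathfrak g/\mathfrak k)=0$ by B.2.1. Our covariants are the $\lg(x_j)$, so 2.4.1 shows that (b) applies to $K$. It forces $K=G$.

Let $J$ be the derived group of $H^\circ$. Since $\rho(\Gamma)$ is pro-$\ell$, it lies in $N_G(J)^\circ$. This group also contains $Z_G(H)^\circ$, so it equals $G$. As $G$ is simple, $J=G$ or $J=1$.

Suppose that $J=1$. Then $\rho(\Gamma)$ is a pro-$\ell$ group with an open abelian subgroup. Its irreducible representations have $\ell$-power dimension, and $\ell>\dim\mathfrak g$. So it acts on $\mathfrak g$ by diagonal matrices. By (c) it contains an element $s\ne1$. Then $Z_G(s)^\circ$ is a proper member of $\mathcal K$ containing $\rho(\Gamma)$ and $Z_G(H)^\circ$, a contradiction. Therefore $H=G$. ∎

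## Appendix A. Background on reductive groups

### A.1. Invariants of tuples

**A.1.1** (Seshadri [Se]). Let a split reductive group act on an affine scheme $\operatorname{Spec}A$ of finite type over a complete noetherian local ring. Then $A^G$ is finitely generated, and $(A\otimes W)^G$ is a finite $A^G$-module for every representation $W$ of finite rank. Both commute with flat base change. The quotient map sends closed invariant subsets to closed subsets, and disjoint ones to disjoint ones. Each geometric fibre contains exactly one closed orbit.

**A.1.2** ([Ric], [BMR], [Ma]). Over an algebraically closed field, a tuple in $G^n$ has closed orbit if and only if it is completely reducible. It is stable, meaning that its orbit is closed and its stabilizer finite, if and only if it is irreducible. A finite group has only finitely many conjugacy classes of completely reducible representations in $G$. In characteristic $\ell$, each class is therefore defined over $\overline{\mathbb F}_\ell$.

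For $n\ge2$, the stable locus of $X$ is open and dense. It is equidimensional of relative dimension $\dim G$ over the normal scheme $\operatorname{Spec}I$, and hence universally open over it (EGA IV, 14.4.4).

**A.1.3** (Bardsley–Richardson [BR, §7]). Let $\sigma\in X(k)$ have closed orbit, and suppose that its scheme-theoretic stabilizer is a torus $S$. After enlarging $k$, there is an $S$-stable affine subvariety $\Sigma\subset X_k$ through $\sigma$, smooth and transversal to the orbit at $\sigma$, with the following property. The map $\Sigma/\!\!/S\to X_k/\!\!/G$ is étale, and $G\times^S\Sigma\to X_k$ is its base change.

In particular, the $S$-equivariant maps $\Sigma\to\mathfrak g$ are generated over $k[\Sigma]^S$ by restrictions of $G$-equivariant maps $X_k\to\mathfrak g$. Points of $\Sigma$ which are stable for $S$ are stable for $G$.

**A.1.4** ([Ja, II.4 and II.B]). For our primes $\ell$, the modules $\mathcal O[G]$ and $\mathfrak g$ have good filtrations. Hence so does $\mathcal O[X]\otimes\mathfrak g$, and its higher cohomology vanishes. So every equivariant map $X_k\to\mathfrak g_k$ is the reduction of a covariant over $\mathcal O$.

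**A.1.5.** A compact subgroup of $G(\overline{\mathbb Q}_\ell)$ is conjugate into $G(\overline{\mathbb Z}_\ell)$; see [BHKT, §4]. Suppose that the invariants of an integral representation reduce to those of a completely reducible $\sigma$. By the Hilbert–Mumford theorem, its reduction tends to a conjugate of $\sigma$ along some cocharacter. Lift this cocharacter to a cocharacter $\nu$, and conjugate by $\nu(b)$ with $b$ of small positive valuation. The result is an integral representation whose reduction is conjugate to $\sigma$.

### A.2. Subgroups in characteristic zero, after [Dy]

**A.2.1.** The group $G$ has finitely many conjugacy classes of connected semisimple subgroups, and finitely many conjugacy classes of centralizers of semisimple elements.

**A.2.2** (see also [FG]). Let $\mathfrak g$ be simple and pinned. A proper semisimple subalgebra containing the principal $\mathfrak{sl}_2$ is of one of three kinds:

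- that $\mathfrak{sl}_2$ itself;
- a subalgebra fixed pointwise by a non-trivial pinned automorphism;
- the subalgebra $G_2$ of $B_3$, whose part of height one is spanned by $e_{\alpha_2}$ and $e_{\alpha_1}+e_{\alpha_3}$.

## Appendix B. Background on local systems on curves

### B.1. Cohomology and L-functions

**B.1.1.** For a local system $W$ there are exact sequences
$$0\to H^{i-1}(\bar U,W)_{\rm Frob}\to H^i(U,W)\to H^i(\bar U,W)^{\rm Frob}\to0 .$$
So the Euler characteristic of $W$ on $U$ is zero. The map $H^i(\Gamma,W)\to H^i(U,W)$ is bijective for $i\le1$ and injective for $i=2$. The group $H^3(U,W)$ vanishes if $U$ is affine. It is dual to $H^0(U,W^\vee(1))$ if $U$ is projective.

**B.1.2.** Let $W$ be a representation over $\overline{\mathbb F}_\ell$, and let $m_i$ be the algebraic multiplicity of the eigenvalue $1$ of Frobenius on $H^i(\bar U,W)$. By the trace formula modulo $\ell$ (SGA 4½) and Poincaré duality, the order of $L(W^\vee,T)$ at $T=q^{-1}$ is $m_1-m_0-m_2$.

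### B.2. Purity and finiteness

**B.2.1** (Lafforgue [La, VII.6], Deligne [De, §3.3]). Weights are taken relative to a fixed isomorphism $\overline{\mathbb Q}_\ell\simeq\mathbb C$. Every irreducible $\overline{\mathbb Q}_\ell$-representation of $\Gamma$ is pure. If $W$ is pure of weight $w$, then $H^1(\bar U,W)$ has weights at least $w+1$. For $w\geq0$, it follows from B.1.1 that $\dim H^1(\Gamma,W)=\dim W^\Gamma$.

**B.2.2** (de Jong's conjecture [dJ]; Gaitsgory [Ga]). Let $E$ be a local field of characteristic $\ell>2m$, with $\ell\nmid q$. Then every representation $\Gamma\to\mathrm{GL}_m(E)$ has finite image on $\Delta$.

We apply this to the adjoint representation. The article [Ga] treats the projective, geometrically irreducible case, to which [dJ] reduces the conjecture. It takes as given the sheaf formalism and the geometric Satake equivalence with coefficients in $E$. We use its conclusion as [BHKT] does, and only in the range $\ell>2m$ of its main theorem.
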